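\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[scale=0.73]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zv}{\Z[v,v^{-1}]}
\newcommand{\heck}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\IW}{{}^{I}W}
\newcommand{\leR}{\leqslant_R}
\newcommand{\leI}{\leqslant_R^I}
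\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Induction of $p$-Cells by Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jensen and Patimo that inducing the
module of a right $p$-cell from a standard parabolic subgroup yields the module
of a union of right $p$-cells. The proof consists of an adjunction and the
restriction of one parity complex to an open set. It needs neither hyperbolic
localization nor the hybrid basis, and the parabolic subgroup may be infinite.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hecke algebra $\heck$ of a Coxeter system $(W,S)$ is filtered by right
ideals spanned by Kazhdan--Lusztig basis elements. The smallest layers of this
kind are indexed by the right cells of \cite{KL}. When $W$ is the Weyl group of
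a Kac--Moody group, the parity complexes on the flag variety with coefficients
in characteristic $p$ provide another basis, the $p$-canonical basis
$\{b_w\}_{w\in W}$ (see \cite{JW}). Its cells are the $p$-cells, whose theory
was set up by Jensen in \cite{Je}.

For $I\subseteq S$, let $\heck_I\subseteq\heck$ be the Hecke algebra of the
subgroup $W_I$ generated by $I$, and let $\IW$ consist of the shortest elements
of the cosets $W_Iw$. Jensen and Patimo \cite{JP} proved the following result
for finite $W_I$.

\begin{thm*}[Parabolic induction]
For every $I\subseteq S$ and every right $p$-cell $C$ of $W_I$, the set
$C\cdot\IW$ is a union of right $p$-cells of $W$. The modules attached to these
two sets are related by an isomorphism of right $\heck$-modules
\[ M_I(C)\otimes_{\heck_I}\heck\;\cong\;M(C\cdot\IW). \]
\end{thm*}

For Kazhdan--Lusztig cells the theorem goes back to Barbasch and Vogan
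\cite{BV} in the case of finite Weyl groups, and to Geck \cite{Ge} in general.
Geck compares the Kazhdan--Lusztig basis with a hybrid basis, using degree
bounds that fail for $p>0$. Jensen and Patimo replace these bounds by a
positivity theorem for the expansion of $b_w$ in the hybrid basis. They prove
it by adapting the method of Grojnowski and Haiman \cite{GH}, with Braden's
theorem on hyperbolic localization \cite{Br} and the fact that this operation
preserves parity \cite{JMW2} as inputs. In characteristic $0$, hybrid positivity
has recently been proved with Soergel bimodules by Xie and Zhou \cite{XZ} and
interpreted in category $\mathcal O$ by Mazorchuk and Srivastava \cite{MS}.
For $p>0$ we know of no proof of the theorem other than that of \cite{JP}.

Our proof bypasses the hybrid basis. It rests on two statements about
$x\in W_I$.
\begin{enumerate}
\item If $b_w$ occurs in some element of $b_x\heck$, then it occurs in some
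      element of $b_x\heck_I\,b_w$.
\item For $y\in\IW$, the only term of $b_xb_y$ indexed by an element of $W_Iy$
      is $b_{xy}$.
\end{enumerate}
The first statement turns a relation in $W$ into one about left multiplication
by $\heck_I$. The second computes this multiplication inside a single coset.
Together they give the theorem in a few lines.

Both statements are proved in full below, and neither idea is new by itself.
The argument for (i) is that of Higman's criterion \cite{Hi}, in the form used
for projectivity relative to a module by Okuyama and by Carlson and Peng (see
\cite{CP,Be}): a summand $M$ of $V\otimes N$ is also a summand of
$V\otimes V^*\otimes M$. Chan and Mazorchuk \cite{CM} use adjunctions in a
related way to constrain extensions of $2$-representations. For finite $W_I$,
statement (ii) is a reformulation of \cite[Corollary 3.10]{Je}, which is also
an input of \cite{JP}. Our contribution is the observation that (i) can take
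the place of the positivity theorem. That theorem, which is of independent
interest, is neither used nor reproved here.

\subsection{Structure of the Paper}

\begin{description}
\item[Section \ref{secBack}] We fix notation and list the basic facts about
   parity complexes and $p$-cells on which the proof depends.
\item[Section \ref{secInd}] We prove (i) and (ii), deduce the theorem, and
   close with a small example.
\end{description}

\section{Background}\label{secBack}

\subsection{Weyl Groups and their Hecke Algebras}

As in \cite[\S2]{JP}, let $G$ be the complex Kac--Moody group of a generalized
Cartan matrix, with Borel subgroup $B$ and Weyl group $(W,S)$. We write $\ell$
for the length function and $\leqslant$ for the Bruhat order. The Hecke algebra
$\heck$ has a $\Zv$-basis $\{H_w\}_{w\in W}$, with $H_s^2=(v^{-1}-v)H_s+1$ for
$s\in S$ and $H_xH_y=H_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$.

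Throughout, $I$ is an arbitrary subset of $S$, and $\heck_I$ is the span of the
$H_x$ with $x\in W_I$. Every element of $W$ is uniquely a product $xy$ with
$x\in W_I$ and $y\in\IW$, and then $\ell(xy)=\ell(x)+\ell(y)$
(see \cite[\S2.4]{BB}).

\subsection{Parity Complexes and Convolution}\label{secParity}

The flag variety $\Fl=G/B$ is the disjoint union of the cells
$Y_w=BwB/B\cong\C^{\ell(w)}$. The closure $X_w=\bigcup_{z\leqslant w}Y_z$ of a
cell is a projective variety. Put $P_I=BW_IB$. For $B$-stable subvarieties
$X',X''$ of $\Fl$, the twisted product is
\[ X'\ttimes X''=\{(gB,ghB)\mid gB\in X',\ hB\in X''\}\subseteq\Fl\times\Fl. \]
We denote its first and second projections by $q$ and $m$. The map $q$ is a
locally trivial fibration over $X'$ with fibre $X''$. We need two standard
properties of the Bruhat decomposition (see \cite[\S5.1]{Ku}):
\begin{gather}
P_IwB/B=\bigsqcup_{u\in W_I}Y_{uw}\quad\text{for all }w\in W,\label{eqOrbit}\\
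m\colon Y_u\ttimes Y_y\longrightarrow Y_{uy}\ \text{ is bijective if }
   \ell(uy)=\ell(u)+\ell(y).\label{eqCells}
\end{gather}

Let $k$ be a field of characteristic $p\geqslant0$, and let $D^b_B(\Fl)$ be the
$B$-equivariant constructible derived category with coefficients in $k$, for
the classical topology. All functors are derived. This category is monoidal
under convolution $\F*\G=m_*(\F\tbox\G)$, where $\F\tbox\G$ is the twisted
external product. If $\G$ is the constant sheaf on $X''$, then $\F\tbox\G$ is
$q^*\F$ on $X'\ttimes X''$.

The next theorem collects the facts that underlie the definition of the
$p$-canonical basis (see \cite[Theorems 2.12, 4.6 and 4.8]{JMW1}, and
\cite[Part 3]{RW} for arbitrary $p$).

\begin{thm}\label{thmParity}
The parity complexes form a Krull--Schmidt monoidal subcategory of
$D^b_B(\Fl)$ with the following properties.
\begin{enumerate}
\item Its indecomposable objects are the shifts of complexes $\E_w$, $w\in W$,
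      where $\E_w$ has support $X_w$ and
      $\E_w|_{Y_w}\cong\underline{k}[\ell(w)]$.
\item If $w=s_1\cdots s_n$ is a reduced expression, then $\E_w$ is a direct
      summand of $\E_{s_1}*\dots*\E_{s_n}$.
\item The character
      $\ch\F=\sum_{i,w}\dim H^i(\F_{wB})\,v^{-i-\ell(w)}H_w$ is a ring
      isomorphism from the split Grothendieck ring onto $\heck$.
\end{enumerate}
\end{thm}

We also recall that for $s\in S$ \emph{the functor $\E_s*(-)$ is
self-adjoint}. Indeed, $\E_s$ is the constant sheaf on $X_s=P_{\{s\}}/B$
shifted by $1$, so this functor is $\pi^*\pi_*[1]$ for the $\mathbb
P^1$-fibration of quotient stacks $\pi\colon B\backslash\Fl\to
P_{\{s\}}\backslash\Fl$. As $\pi_!=\pi_*$ and $\pi^!=\pi^*[2]$, its right
adjoint is $\pi^!\pi_*[-1]=\pi^*\pi_*[1]$.

\subsection{The \texorpdfstring{$p$}{p}-Canonical Basis and its Cells}

The \emph{$p$-canonical basis} consists of the elements $b_w=\ch\E_w$, written
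${}^p\underline{H}_w$ in \cite{JP}. By Theorem \ref{thmParity}(i), $b_w-H_w$ is
a linear combination of the $H_z$ with $z<w$. Since $H_{x'}H_{y'}$ involves
only elements of length at most $\ell(x')+\ell(y')$, it follows that
\begin{equation}\label{eqTri}
b_xb_y\in b_{xy}+\sum_{\ell(z)<\ell(xy)}\Zv\,b_z
\qquad\text{for }x\in W_I,\ y\in\IW.
\end{equation}
The $b_x$ with $x\in W_I$ form a basis of $\heck_I$. It is the $p$-canonical
basis of $\heck_I$, because $P_I/B$ is the flag variety of the Levi factor of
$P_I$.

We say that $b_w$ \emph{occurs} in $h\in\heck$ if its coefficient in $h$ is
non-zero, and that $h$ is \emph{positive} if all its coefficients in the
$p$-canonical basis lie in $\Z_{\geqslant0}[v,v^{-1}]$. The positive elements
are the characters of parity complexes, so they are closed under
multiplication. For a parity complex $\F$, the element $b_w$ occurs in $\ch\F$
exactly when a shift of $\E_w$ is a direct summand of $\F$. Positive terms
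cannot cancel, so for positive $h,h',h''$ we have
\begin{equation}\label{eqPos}
b_w\text{ occurs in }hh'h''\iff
b_w\text{ occurs in }hb_zh''\text{ for some $b_z$ occurring in }h'.
\end{equation}

\begin{defn}
Write $w\leR z$ if $b_w$ occurs in some element of $b_z\heck$, or equivalently
in $b_zb_{z'}$ for some $z'\in W$. This is a preorder by \eqref{eqPos}, and its
equivalence classes are the \emph{right $p$-cells} of $W$. Replacing $\heck$ by
$\heck_I$ gives a preorder $\leI$ on $W_I$ and the right $p$-cells of $W_I$.
\end{defn}

For $K\subseteq W$, let $\spn{K}$ be the $\Zv$-span of the $b_w$ with $w\in K$.
Call $K$ \emph{closed} if $w\leR z\in K$ implies $w\in K$. A closed set is a
union of right $p$-cells, and its span is a right ideal of $\heck$.

\begin{defn}
If $D=K\setminus K'$ for closed sets $K'\subseteq K$, the \emph{module attached
to $D$} is the right $\heck$-module $M(D)=\spn{K}/\spn{K'}$. Closed subsets of
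$W_I$ and right $\heck_I$-modules $M_I(D)$ are defined in the same way using
$\leI$.
\end{defn}

The module $M(D)$ depends only on $D$: it has a basis indexed by $D$, and one
acts by multiplying in $\heck$ and discarding the terms indexed outside $D$.
For a single right $p$-cell it is the usual cell module.

\section{Induction of \texorpdfstring{$p$}{p}-Cells}\label{secInd}

\subsection{Two Properties of Convolution}

We begin with the adjunction argument.

\begin{lem}\label{lemAdj}
Let $x\in W_I$ and $w\in W$ satisfy $w\leR x$. Then there is a positive element
$a\in\heck_I$ such that $b_w$ occurs in $b_x\,a\,b_w$.
\end{lem}

\begin{proof}
By assumption there are a parity complex $\G$ and a split epimorphism
$\varphi\colon\E_x*\G\to\E_w$. Choose a reduced expression $x=s_1\cdots s_n$,
whose letters lie in $I$, and put
\[ \T=\E_{s_1}*\dots*\E_{s_n},\qquad \T'=\E_{s_n}*\dots*\E_{s_1}. \]
By Theorem \ref{thmParity}(ii) there are morphisms $i\colon\E_x\to\T$ and
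$r\colon\T\to\E_x$ with $r\circ i=\id$.

The functor $\T*(-)$ is left adjoint to $\T'*(-)$. Let
$\varepsilon\colon\T*\T'*\E_w\to\E_w$ be the counit. By adjunction,
$\varphi\circ(r*\id)=\varepsilon\circ(\id*\psi)$ for some
$\psi\colon\G\to\T'*\E_w$. Precomposing with $i*\id$ shows that $\varphi$ is
the composite
\[ \E_x*\G\xrightarrow{\ \id*\psi\ }\E_x*\T'*\E_w
   \xrightarrow{\ i*\id\ }\T*\T'*\E_w\xrightarrow{\ \varepsilon\ }\E_w. \]
Since $\varphi$ has a section, $\E_w$ is a direct summand of
$\E_x*\T'*\E_w$. Take $a=\ch\T'=b_{s_n}\cdots b_{s_1}$.
\end{proof}

For the second lemma we restrict a convolution to one orbit of $P_I$.

\begin{lem}\label{lemCoset}
Let $x,u\in W_I$ and $y\in\IW$. Then $b_{uy}$ occurs in $b_xb_y$ if and only if
$u=x$.
\end{lem}

\begin{proof}
The complex $\E_x*\E_y$ is the direct image of $\E_x\tbox\E_y$ along
$m\colon Z\to\Fl$, where $Z$ is the projective variety $X_x\ttimes X_y$.
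Consider
\[ Z^\circ=X_x\ttimes Y_y,\qquad \Omega=m(Z)\cap(P_IyB/B). \]
As $X_x\subseteq P_I/B$, the map $m$ sends $X_x\ttimes Y_{y'}$ into
$P_Iy'B/B$. If $y'<y$, then $y'\notin W_Iy$ by the minimality of $y$, so this
orbit is disjoint from $P_IyB/B$ by \eqref{eqOrbit}. Hence
$m^{-1}(\Omega)=Z^\circ$, and $\Omega=m(Z)\setminus m(Z\setminus Z^\circ)$ is
open in $m(Z)$. The proper surjection $m\colon Z^\circ\to\Omega$ is injective
by \eqref{eqCells}, so it is a $B$-equivariant homeomorphism. Identifying
$\Omega$ with $Z^\circ$, we obtain
\[ (\E_x*\E_y)|_\Omega\;\cong\;(\E_x\tbox\E_y)|_{Z^\circ}
   \;\cong\;q^*\E_x[\ell(y)]. \]
Here $q\colon Z^\circ\to X_x$ is a locally trivial fibration with fibre
$\C^{\ell(y)}$. Thus $\id\to q_*q^*$ is an isomorphism (see
\cite[\S2.7]{KS}; this can be checked after forgetting equivariance), and $q^*$
is fully faithful. Consequently $(\E_x*\E_y)|_\Omega$ is indecomposable.

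Now decompose $\E_x*\E_y$ into indecomposable parity complexes. If a summand is
a shift of $\E_{uy}$ with $u\in W_I$, then $Y_{uy}\subseteq\Omega$, so its
restriction to $\Omega$ is non-zero. There is therefore at most one such
summand. By \eqref{eqTri}, $\E_{xy}$ is one.
\end{proof}

\subsection{Main Result}

As in \cite{Ge} and \cite[\S3.2]{JP}, the essential point is a comparison of
the two preorders.

\begin{thm}\label{thmPreorder}
Let $u,x\in W_I$ and $w,y\in\IW$. If $uw\leR xy$, then $u\leI x$.
\end{thm}

\begin{proof}
We have $xy\leR x$ by \eqref{eqTri}, and so $uw\leR x$. Lemma \ref{lemAdj}
gives a positive $a\in\heck_I$ such that $b_{uw}$ occurs in $b_xa\,b_{uw}$.
Since $b_{uw}$ occurs in $b_ub_w$, it also occurs in $(b_xab_u)\,b_w$ by
\eqref{eqPos}. Hence it occurs in $b_zb_w$ for some $b_z$ occurring in
$b_xab_u$. The element $b_xab_u$ lies in $b_x\heck_I$, so $z\in W_I$ and
$z\leI x$. Lemma \ref{lemCoset} forces $z=u$.
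\end{proof}

\begin{cor}\label{corIdeal}
If $J$ is closed in $W_I$, then $J\cdot\IW$ is closed in $W$, and
multiplication is an isomorphism of right $\heck$-modules
\[ \spn{J}\otimes_{\heck_I}\heck\xrightarrow{\ \sim\ }\spn{J\cdot\IW}. \]
\end{cor}

\begin{proof}
The set $J\cdot\IW$ is closed by Theorem \ref{thmPreorder}. Its span is
therefore a right ideal containing $\spn{J}$, and the map is well defined.

By \eqref{eqTri}, the products $b_xb_y$ with $x\in W_I$ and $y\in\IW$ form a
basis of $\heck$. So $\heck$ is a free left $\heck_I$-module on the $b_y$, and
the tensors $b_x\otimes b_y$ with $x\in J$ and $y\in\IW$ form a $\Zv$-basis of
the source. By \eqref{eqTri} again, their images are unitriangular with respect
to the basis $\{b_{xy}\}$ of the target, ordered by length.
\end{proof}

\begin{thm}[Parabolic induction]\label{thmMain}
For every right $p$-cell $C$ of $W_I$, the set $C\cdot\IW$ is a difference of
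closed subsets of $W$, and in particular a union of right $p$-cells.
Multiplication in $\heck$ induces an isomorphism of right $\heck$-modules
\[ M_I(C)\otimes_{\heck_I}\heck\xrightarrow{\ \sim\ }M(C\cdot\IW). \]
\end{thm}

\begin{proof}
The sets $J=\{u\in W_I\mid u\leI x\text{ for some }x\in C\}$ and
$J'=J\setminus C$ are closed in $W_I$. By Corollary \ref{corIdeal},
$C\cdot\IW$ is the difference of the closed sets $J\cdot\IW$ and $J'\cdot\IW$.
The same corollary and the right exactness of the tensor product give
\[ M_I(C)\otimes_{\heck_I}\heck
   =\bigl(\spn{J}/\spn{J'}\bigr)\otimes_{\heck_I}\heck
   \;\cong\;\spn{J\cdot\IW}\big/\spn{J'\cdot\IW}=M(C\cdot\IW).\qedhere \]
\end{proof}

\subsection{An example: type \texorpdfstring{$A_2$}{A2}}

Take $G=SL_3$, $S=\{s,t\}$, $I=\{s\}$ and $C=\{s\}$, so that
$\IW=\{1,t,ts\}$. All Schubert varieties are smooth here, and the $p$-canonical
basis is the Kazhdan--Lusztig basis for every $p$. The products in
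Lemma \ref{lemCoset} with $x=s$ are
\[ b_sb_1=b_s,\qquad b_sb_t=b_{st},\qquad b_sb_{ts}=b_{sts}+b_s. \]
The extra term $b_s$ is indexed outside the coset $W_Its=\{ts,sts\}$, as the
lemma requires. The induced module is $b_s\heck=\spn{\{s,st,sts\}}$, and
$C\cdot\IW$ is the union of the right $p$-cells $\{s,st\}$ and $\{sts\}$.

\begin{remark}
This module is a non-split extension of the two cell modules. Setting $v=1$ and
reducing modulo $3$ turns it into the permutation module of $S_3$ on three
points over $\mathbb F_3$, which is indecomposable. The direct sum mentioned in
the abstract of \cite{JP} should therefore be read as one of $\Zv$-modules, or,
for finite $W$, as holding after extension of scalars to $\mathbb Q(v)$. The
main theorem of \cite{JP}, like Theorem \ref{thmMain}, asserts no splitting.
\end{remark}

\end{document}
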